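\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[left=3.5cm, right=3.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\QZ}{\Q_\ell/\Z_\ell}
\newcommand{\Xb}{\overline X}
\newcommand{\kb}{\overline k}

\begin{document}
\title{A short proof of Galois descent for higher Brauer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Diaz proved that, away from the characteristic, Galois descent for the higher Brauer groups of a smooth projective variety fails only by a finite group, assuming the standard conjectures in positive characteristic. We give a direct proof that uses neither absolute Hodge classes nor a decomposition theorem in a derived category. It works over any field and bounds the exponent of the cokernel in geometric terms.
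\end{abstract}

\vspace{5mm}

\noindent Let $X$ be a smooth projective variety over a field $k$ with separable closure $\kb$. Put $\Xb=X\times_k\kb$ and $G_k=Gal(\kb/k)$. The Brauer group of $X$ is the case $m=1$ of the \emph{higher Brauer groups}
\[ Br^m(X)=H^{2m+1}_L(X,\Z(m)), \]
where $H^*_L(-,\Z(m))$ is the \'etale hypercohomology of Bloch's cycle complex \cite{Bl}. Over finitely generated fields, the finiteness of the Galois invariants in $Br^m(\Xb)[\ell^\infty]$ is tied to the Tate conjecture in codimension $m$ (see \cite{Di} Prop.~0.1). This leads one to ask how many invariant classes come from $X$.

For $m=1$, Colliot-Th\'el\`ene and Skorobogatov \cite{CTS} showed in characteristic $0$ that those which do form a subgroup of finite index. Yuan \cite{Y} treats $m=1$ in all characteristics. For general $m$ and finitely generated $k$, the finiteness statement below is the main theorem of Diaz (\cite{Di} Theorem~0.2).

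\begin{Thm}\label{main}
Let $X$ be a smooth projective variety over a field $k$ of exponential characteristic $p$, and let $h\in Pic(X)$ be ample. Assume either that
\begin{enumerate}[label=(\alph*)]
\item $k$ has characteristic $0$, or that
\item $X$ satisfies the standard conjectures $B$ and $D$ of \cite{Kl}.
\end{enumerate}
Then the map
\[ Br^m(X)[\tfrac1p]\longrightarrow Br^m(\Xb)^{G_k}[\tfrac1p] \]
has finite cokernel. This cokernel is killed by a positive integer depending only on $(\Xb,h)$ and $m$.
\end{Thm}

\noindent As in \cite{Di}, the plan is to lift a fixed multiple of an invariant Brauer class twice: first to an invariant class in $H^{2m}(\Xb,\QZ(m))$, and then to $H^{2m}(X,\QZ(m))$. We simplify both steps.

For the first, Diaz splits the cycle class map up to isogeny and passes to Galois cohomology. In characteristic $0$ his splitting is built from a pairing on absolute Hodge classes, a finite extension of $k$ and an averaging argument. We write the lift down, as the component of a $\Q_\ell$-class orthogonal to the algebraic classes. Absolute Hodge classes are not needed, because the classical polarization form is already positive definite on algebraic classes, and its formula shows that it is Galois invariant. For divisors, such orthogonal complements appear in \cite{SZ} Prop.~2.5 and \cite{Y} \S2.2, and the pairing with cycles of complementary dimension is used in \cite{CTS}.

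For the second step, Diaz applies Deligne's decomposition theorem \cite{De} in the derived category of an isogeny category. We replace this by Lemma~\ref{rows}, a statement about abelian groups that is proved from scratch in a few lines. It is a quantitative form of Deligne's degeneration criterion. The idea of working inwards from the extreme degrees comes from Van den Bergh's proof \cite{VdB} of the decomposition theorem.

Beyond the formalism of \'etale cohomology and algebraic cycles, the proof uses the comparison theorems recalled in \S\ref{motivic}, classical Hodge theory in case (a), and Gabber's theorem on torsion in case (b). The argument of \cite{Di} also rests on all of these, and we use Gabber's theorem and conjecture $B$ for the same purpose as it does.

\subsection*{Notation}
Let $d=\dim X$. The letter $\ell$ denotes a prime different from $p$, and cohomology without a subscript is \'etale. We may assume $0\le m\le d$, since otherwise $Br^m(\Xb)[\frac1p]=0$ by \eqref{kummer} below. Set
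\[ V^q_\ell(n)=H^q(\Xb,\Q_\ell(n)),\qquad T^q_\ell(n)=H^q(\Xb,\Z_\ell(n))/tors\ \subset\ V^q_\ell(n). \]
Let $A_\ell\subset V^{2m}_\ell(m)$ be the $\Q_\ell$-span of the cycle classes, which is $G_k$-stable. We write $\int$ for the trace map in degree $2d$.

In case (a), choose a countable algebraically closed subfield of $\kb$ over which $\Xb$, $h$ and a set of cycles spanning every $A_\ell$ are defined, and embed it in $\C$. (If $k$ is finitely generated, $\kb$ itself will do.) Let $H^*_B$ be the singular cohomology of the resulting complex variety. Then $H^q(\Xb,\Z_\ell(n))=H^q_B(\Z(n))\otimes\Z_\ell$, compatibly with products, traces and cycle classes.

In case (b) we may assume $p>1$. As in \cite{Di}, the conjectures refer to $\ell$-adic cohomology for all $\ell$. Conjecture $B$ says that, for $0\le j\le d$, the maps $h^j\colon V_\ell^{d-j}(n)\to V_\ell^{d+j}(n+j)$ have inverses induced by an element of $CH^{d-j}(\Xb\times\Xb)\otimes\Q$ (see also Remark~\ref{oneprime}). Conjecture $D$ says that numerically trivial cycles on $\Xb$ have zero class in $\Q_\ell$-cohomology.

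\section{Preliminary results}

\subsection{A degeneration lemma}

Consider a cohomological spectral sequence $(E_r^{s,q})_{r\ge2}$ of abelian groups, concentrated in the rows $0\le q\le 2d$. Let $E^q=\bigoplus_sE_2^{s,q}$ be the $q$-th row. Let $Z^q\subset E^q$ consist of the elements on which all differentials vanish, and $B^q\subset Z^q$ of those that eventually become boundaries.

\begin{Lem}\label{rows}
Let $L$ be an endomorphism of the spectral sequence of bidegree $(0,2)$. Suppose that an integer $\lambda$ kills the kernel and cokernel of $L^j\colon E^{d-j}\to E^{d+j}$ for $0\le j\le d$. Then $\lambda^{2^{d-j}}$ kills $E^q/Z^q$ and $B^q$ for $q=d\pm j$.
\end{Lem}

\begin{proof}
We use descending induction on $j$. The differential $d_r$ goes from row $q$ to row $q-r+1$. So $E^q/Z^q$ has a filtration whose graded pieces are subquotients of the groups $B^{q'}$, one for each $q'<q$. Likewise $B^q$ has a filtration whose graded pieces are subquotients of the groups $E^{q'}/Z^{q'}$, one for each $q'>q$. By induction, both $E^{d-j}/Z^{d-j}$ and $B^{d+j}$ are therefore killed by
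\[ \mu=\prod_{j<i\le d}\lambda^{2^{d-i}}=\lambda^{2^{d-j}-1}. \]
(For $j=d$ both groups vanish and $\mu=1$.) Since $L$ preserves $Z$ and $B$,
\[ \lambda\mu E^{d+j}\subset L^j(\mu E^{d-j})\subset Z^{d+j}
\qquad\text{and}\qquad
L^j(\mu B^{d-j})\subset\mu B^{d+j}=0 . \]
Hence $\lambda\mu=\lambda^{2^{d-j}}$ also kills $E^{d+j}/Z^{d+j}$ and $B^{d-j}$.
\end{proof}

\subsection{Denominators in the hard Lefschetz theorem}

There is an integer $t\ge1$ that kills the torsion of $H^*(\Xb,\Z_\ell)$ for every $\ell$. In case (a), this holds because $H^*_B(\Z)$ is finitely generated. In case (b), it follows from Gabber's theorem \cite{G}: the $\Z_\ell$-cohomology of a smooth projective variety over a separably closed field is torsion-free for all but finitely many $\ell$. The coefficient sequence for $\Z_\ell\to\Q_\ell\to\QZ$ then gives
\begin{equation}\label{tors}
t\cdot H^q(\Xb,\QZ(n))\ \subset\ V^q_\ell(n)/T^q_\ell(n)\ \subset\ H^q(\Xb,\QZ(n)).
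\end{equation}

A \emph{denominator} for a family of linear maps $f_\ell\colon V_\ell^q(n)\to V_\ell^{q'}(n')$ is an integer $c\ge1$ such that $cf_\ell$ carries $T^q_\ell(n)$ into $T^{q'}_\ell(n')$ for every $\ell$. A denominator exists if the $f_\ell$ come from one linear map on $H^*_B(\Q)$, or from one algebraic correspondence with rational coefficients. Indeed, a multiple of either preserves integral classes.

In particular the inverses $h^{-j}$ of the maps
\[ h^j\colon V_\ell^{d-j}(n)\to V_\ell^{d+j}(n+j)\qquad(0\le j\le d) \]
exist and have a common denominator $c$, on which the twist $n$ has no effect. This follows from the classical hard Lefschetz theorem (\cite{V} Theorem~6.25) in case (a), and from conjecture $B$ in case (b).

\begin{Cor}\label{edge}
For all $\ell$, $q$ and $n$, the integer $(ct)^{2^d}$ kills the cokernel of
\[ H^q(X,\QZ(n))\to H^q(\Xb,\QZ(n))^{G_k}. \]
\end{Cor}

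\begin{proof}
Take the direct sum over $n\in\Z$ of the Hochschild--Serre spectral sequences
\[ H^s(k,H^q(\Xb,\QZ(n)))\Rightarrow H^{s+q}(X,\QZ(n)). \]
As $h$ is defined on $X$, cup product with $h$ is an endomorphism $L$ of bidegree $(0,2)$. By \eqref{tors}, the rule $y\mapsto(ch^{-j})(ty)$ defines a map
\[ H^{d+j}(\Xb,\QZ(n+j))\to H^{d-j}(\Xb,\QZ(n)). \]
It is $G_k$-equivariant because $h^j$ is, and its composite with $h^j$ in either order is multiplication by $ct$. So Lemma~\ref{rows} applies with $\lambda=ct$. The image of the edge map is $Z^q\cap E_2^{0,q}$, which gives the result.
\end{proof}

\section{Higher Brauer groups}

\subsection{\'Etale motivic cohomology}\label{motivic}

Let $Y$ be $X$ or $\Xb$. We need two standard comparison theorems.
\begin{enumerate}[label=(\roman*)]
\item $H^q_L(Y,\Q(m))=CH^m(Y,2m-q)\otimes\Q$ (\cite{K} Th\'eor\`eme~2.6(c)). This group is $CH^m(Y)\otimes\Q$ for $q=2m$ and is zero for $q=2m+1$.
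\item $H^q_L(Y,\QZ(m))=H^q(Y,\QZ(m))$, compatibly with cycle classes (\cite{GL} Theorem~1.5; see \cite{K} Th\'eor\`eme~2.6(a) and Remarque~3.1).
\end{enumerate}
By (i), the coefficient sequence for $\Z\to\Q\to\Q/\Z$ presents $Br^m(Y)$ as the cokernel of $CH^m(Y)\otimes\Q/\Z\to H^{2m}_L(Y,\Q/\Z(m))$. So $Br^m(Y)$ is torsion, and (ii) gives an exact sequence
\begin{equation}\label{kummer}
CH^m(Y)\otimes\QZ\longrightarrow H^{2m}(Y,\QZ(m))\longrightarrow Br^m(Y)[\ell^\infty]\longrightarrow0 .
\end{equation}
Its first arrow is the cycle class map. The sequence is compatible with pull-back from $X$ to $\Xb$ and with the action of $G_k$.

\subsection{Projection onto the algebraic classes}

\begin{Lem}\label{proj}
There are $G_k$-equivariant projections $e_\ell$ of $V^{2m}_\ell(m)$ onto $A_\ell$, depending only on $(\Xb,h)$, such that the family $(e_\ell)$ has a denominator $\delta$.
\end{Lem}

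\begin{proof}
(a) By hard Lefschetz, each $x\in V_\ell^{2m}(m)$ is uniquely a sum $\sum_s h^{m-s}x_s$, where $0\le s\le\min(m,d-m)$ and $x_s\in V^{2s}_\ell(s)$ satisfies $h^{d-2s+1}x_s=0$. Put
\[ (x,y)=\sum_s(-1)^s\int h^{d-2s}x_s\,y_s . \]
Since $G_k$ fixes $h$, uniqueness gives $(gx)_s=g(x_s)$ for $g\in G_k$. So this symmetric form is $G_k$-invariant.

The form is the $\Q_\ell$-linear extension of the one defined by the same formula on $H_B^{2m}(\Q(m))$. By the Hodge--Riemann relations (\cite{V} Theorem~6.32), the latter is positive definite on Hodge classes, hence on the $\Q$-span $A$ of the chosen cycles. Thus the orthogonal projection $e$ onto $A$ exists, and the family $e_\ell=e\otimes\Q_\ell$ has a denominator. The image $A_\ell$ and the kernel $A_\ell^\perp$ of $e_\ell$ are $G_k$-stable, so $e_\ell$ is equivariant.

(b) Modulo numerical equivalence, the rational cycles on $\Xb$ of codimensions $m$ and $d-m$ form dual vector spaces of finite dimension (\cite{Kl} Theorem~3.5). Choose cycles $a_i$ and $b_i$ representing dual bases, and put
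\[ e_\ell(x)=\sum_i\Big(\int x\,b_i\Big)a_i . \]
These maps come from the correspondence $\sum_i b_i\times a_i$, so they have a denominator. By conjecture $D$, the classes of the $a_i$ span $A_\ell$, and those of the $b_i$ span the algebraic classes of codimension $d-m$. So $e_\ell$ is a projection onto $A_\ell$, and its kernel is the annihilator of all cycle classes of codimension $d-m$. Again the image and kernel are $G_k$-stable.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\ell$ and write $V=V_\ell^{2m}(m)$ and $T=T_\ell^{2m}(m)$. By \eqref{tors} and \eqref{kummer}, the equivariant map
\[ V\longrightarrow V/T\subset H^{2m}(\Xb,\QZ(m))\longrightarrow Br^m(\Xb)[\ell^\infty] \]
has kernel $A_\ell+T$, and its cokernel is killed by $t$.

Let $\beta\in Br^m(\Xb)[\ell^\infty]^{G_k}$ and choose $v\in V$ mapping to $t\beta$. Then
\[ w=\delta(1-e_\ell)v \]
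maps to $\delta t\beta$. For $g\in G_k$ we have $gv-v\in A_\ell+T$. The equivariant operator $\delta(1-e_\ell)$ kills $A_\ell$ and preserves $T$, so $gw-w\in T$. Thus $w$ defines an invariant class in $H^{2m}(\Xb,\QZ(m))$. By Corollary~\ref{edge}, $(ct)^{2^d}$ times this class comes from $H^{2m}(X,\QZ(m))$. By \eqref{kummer} for $X$, it follows that $N\beta$ comes from $Br^m(X)[\ell^\infty]$, where
\[ N=\delta\,t\,(ct)^{2^d}. \]
This integer depends only on $(\Xb,h)$ and $m$.

The cokernel in the theorem is therefore killed by $N$, so only finitely many of its $\ell$-primary parts are non-zero. Each is a subquotient of $H^{2m}(\Xb,\QZ(m))$, so its Pontryagin dual is a finitely generated $\Z_\ell$-module. Being killed by $N$, it is finite.
\end{proof}

\begin{Rem}\label{oneprime}
Like \cite{Di}, we have read conjecture $B$ as providing one correspondence for all $\ell$. This is no stronger than $B$ for a single prime $\ell_0$. Suppose that $\theta$ inverts $h^j$ for $\ell_0$, and let $u=\theta\circ h^j$. The characteristic polynomial of an algebraic self-correspondence of degree zero on $H^{d-j}(\Xb,\Q_\ell)$ is independent of $\ell$, by \cite{KM} Theorem~2 after specialization to a finite field. Hence $(1-u)^b=0$ on this space for every $\ell$, where $b$ is its dimension. The correspondence $\sum_{0\le i<b}(1-u)^i\circ\theta$ is then a left inverse of $h^j$ for every $\ell$. It is a two-sided inverse because the source and target have the same dimension.
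\end{Rem}

\end{document}
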